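\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hypo}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tExt}{\widehat{\mathrm{Ext}}{}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cut}{\mathrm{cut}}

\begin{document}

\title[Herbrand quotients and universal deformation rings]{Herbrand quotients and universal deformation rings for tame blocks}
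\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a non-local $2$-block of a finite group $G$ with semidihedral or generalized quaternion defect group $D$. We give an explicit list containing the universal deformation ring $R(G,V)$ of every $B$-module $V$ whose stable endomorphisms are scalars. It follows that $R(G,V)$ is a subquotient of the group ring of $D$ over the Witt vectors exactly when it is finite dimensional modulo $2$. The proof does not classify the modules $V$. It rests on a formula for a Herbrand quotient in terms of Brauer's generalized decomposition numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $W$ be its ring of Witt vectors, and let $G$ be a finite group. Suppose $V$ is a finitely generated $kG$-module with stable endomorphism ring $\sEnd_{kG}(V)\cong k$. By \cite{bc}, the lifts of $V$ over complete local commutative Noetherian rings with residue field $k$ are classified by a universal deformation ring $R(G,V)$, and there is no loss in taking $V$ to be indecomposable. Then $V$ belongs to a block $B$, with defect group $D$ say. Bleher and Chinburg asked whether $R(G,V)$ is always a subquotient ring of $WD$ \cite[Question 1.1]{bc}, and they proved this for cyclic $D$.

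The next case is that of infinite tame representation type, where $p=2$ and $D$ is dihedral, semidihedral or generalized quaternion. For dihedral $D$, all $V$ can be found using strings and bands \cite{klein,diloc,3sim,2sim}. For local $B$, the problem reduces to endo-trivial modules \cite{carlson,bcs}. Much less is known for the remaining blocks. Bleher \cite{brauerpaper} brought generalized decomposition numbers into the subject and computed $R(G,V)$ for the maximally ordinary modules. The answer involves a monic polynomial $q_n(t)\in W[t]$ of degree $2^{n-2}-1$, where $|D|=2^n$; we recall it in \eqref{eq:qn}. Bleher, Llosent and Schaefer \cite{bls} then treated all $V$ with $\End_{kG}(V)\cong k$. Both papers concern finitely many modules in each block, which are found from Erdmann's quivers and relations \cite{erd}. Other modules behave differently. In \cite{large}, Bleher gave examples with generalized quaternion $D$ for which $R(G,V)\cong W[[t]]/(2f_V(t))$, with $f_V$ left undetermined. So the question has a negative answer even for tame blocks.

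In this paper we drop all additional assumptions on $V$.

\begin{thm}\label{thm:main}
Suppose $B$ is a non-local block of $kG$ whose defect group $D$ is semidihedral or generalized quaternion of order $2^n$. Let $V$ be any finitely generated $B$-module with $\sEnd_{kG}(V)\cong k$, and let $R=R(G,V)$. Then $\dim_k\Ext^1_{kG}(V,V)\le1$, and either
\begin{enumerate}
\item[(i)] $R/2R$ is finite dimensional, and $R$ is isomorphic to one of
\begin{gather*}
k,\qquad W,\qquad W[\Z/2],\qquad W[[t]]/(t^2,2t),\\
W[[t]]/(q_n(t)),\qquad W[[t]]/(t\,q_n(t),2\,q_n(t));\quad\text{or}
\end{gather*}
\item[(ii)] $R/2R\cong k[[t]]$, and $R$ is isomorphic to $W[[t]]/(f)$ or $W[[t]]/(tf,2f)$, where $f=2^a$ or $f=2^at$ and $1\le a\le n$.
\end{enumerate}
The ring $R$ is a subquotient ring of $WD$ if and only if we are in case $(i)$. If $D$ is generalized quaternion, then $R$ is the quotient of $W[[t]]$ by a principal ideal, and hence a complete intersection.
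\end{thm}

Together with the earlier work, this shows exactly how the question of Bleher and Chinburg can fail for tame blocks.

\begin{cor}\label{cor:tame}
Let $B$ be any block of infinite tame representation type, and let $V$ be a $B$-module with $\sEnd_{kG}(V)\cong k$. Then $R(G,V)$ is a subquotient ring of $WD$ if and only if $R(G,V)/2R(G,V)\not\cong k[[t]]$.
\end{cor}

Proposition \ref{prop:examples} shows that $W[[t]]/(2^n)$ and $W[[t]]/(2^{n-1}t)$ occur for $G=\mathrm{SL}_2(q)$. In particular, the bound $a\le n$ is sharp. We do not determine which other exponents $a$ occur, nor whether the non-principal ideals in (ii) occur.

The idea of the proof is to compute a Herbrand quotient of two lifts of $V$ to characteristic $0$ in two ways. Deformation theory expresses it through the distance between the corresponding points of $\mathrm{Spec}\,R$. It is also a positive semidefinite form in their generalized decomposition numbers. Comparing the two leaves very few possible characters. The use of a generalized decomposition number as a generator of $R$ is taken from \cite{brauerpaper}. The computation of exponents of lattices by Tate duality is known, see \cite{egkl}, and Lemma \ref{lem:local} is a source algebra version of an argument of Benson \cite{benson}.

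The paper is organized as follows. Section \ref{s:prelim} relates deformation rings to Tate cohomology. In Section \ref{s:tame}, we use tameness to bound the numbers of generators and relations of $R$. Section \ref{s:char} studies a quadratic form on the ordinary characters of $B$, and Section \ref{s:herbrand} identifies it with a Herbrand quotient. In Section \ref{s:udr}, we prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{s:prelim}

From now on $p=2$. Let $K$ be the fraction field of $W$, and let $v$ be the valuation on $\overline K$ with $v(2)=1$. We write $\OO$ for the ring of integers of a finite extension of $K$, enlarged when necessary, and $\pi$ for a uniformizer. Lengths are normalized so that $\OO/2\OO$ has length $1$. Logarithms are to base $2$.

Let $V$ be an indecomposable $kG$-module with $\sEnd(V)\cong k$, in a block of defect $n$. Let $U$ be its universal lift over $R=R(G,V)$. Put
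$$H^i=\tExt^i_{kG}(V,V),\qquad h^i=\dim_kH^i,\qquad d=h^1,\qquad \rho=v(|G|)-v(\dim_kV).$$
Tate duality gives a symmetric perfect pairing $\langle\alpha\alpha'\rangle$ between $H^i$ and $H^{-1-i}$, so $h^0=h^{-1}=1$. For $\OO G$-lattices, it makes $\tExt^i(L,L')$ dual to $\tExt^{-i}(L',L)$. In degree $0$ the pairing is the trace of the composite, taken in $\OO/|G|\OO$.

Let $M,M'$ be lifts of $V$ over a ring $S$. Take the Tate complex of the $G$-module $\mathrm{Hom}_S(M,M')$ and split off contractible summands. This gives a complex $C(M,M')$ with terms $S^{h^i}$ whose differentials $\partial^i$ have entries in the maximal ideal. It computes $\tExt^*(M,M')$, also after tensoring with an $S$-module. We use three facts; see \cite{mazur,bc} for background.
\begin{enumerate}
\item[(D1)] The entries of $\partial^0$ generate the smallest ideal modulo which the two maps $R\to S$ agree. Indeed, $\partial^0$ vanishes modulo an ideal if and only if an automorphism of $V$ lifts to a map $M\to M'$ modulo that ideal, and isomorphic modules define the same deformation \cite[Sect.~2]{brauerpaper}.
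\item[(D2)] We have $\mathrm{Der}_W(R,N)\cong\HH^1(G,\End_R(U)\otimes_RN)$ for finitely generated $R$-modules $N$. Hence $2^n$ annihilates the module $\Omega_R$ of continuous differentials over $W$.
\item[(D3)] Write $R=P/I$ with $P=W[[t_1,\dots,t_d]]$. The obstruction to lifting $U$ over $P/I^2$ is represented by a cocycle $(f_1,\dots,f_{h^2})$ in $C^2(U,U)\otimes I/I^2$. The $f_i$ generate $I$, since by universality $U$ lifts to no larger quotient of $P$.
\end{enumerate}

\begin{lemma}\label{lem:functor}
Let $\Gamma$ be a finite dimensional $k$-algebra, and let $\Phi$ be an exact $k$-linear functor from $\Gamma$-modules to $kG$-modules. Suppose that $\Phi$ sends the simple modules to modules $X_i$ with $\dim_k\sHom(X_i,X_j)=\delta_{ij}$, and that it is injective on $\Ext^1$ between simple modules. Then for all $M,N$, the map $\mathrm{Hom}(M,N)\to\sHom(\Phi M,\Phi N)$ is surjective and $\Phi$ is injective on $\Ext^1(M,N)$. Distinct non-projective indecomposable $\Gamma$-modules are sent to distinct indecomposable objects of the stable category.
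\end{lemma}

\begin{proof}
The first two assertions follow together by induction on the lengths of $M$ and $N$, using the four lemma. Let $M$ be indecomposable and not projective. An endomorphism of $M$ with stably trivial image annihilates $\Ext^1(M,-)\ne0$, so it lies in the radical. This gives the last assertion.
\end{proof}

The lemma applies to $U\otimes_R-$ when $\Gamma$ is a quotient of $R/2R$. It also applies when $X,X'$ are two different modules $X_i$ as above and $\Gamma$ is the path algebra of a quiver with two vertices whose arrows form a basis of a subspace of $\Ext^1(X,X')$.

A \emph{point} is a continuous $W$-algebra homomorphism $x:R\to\OO$. It defines a lift $L_x$ with character $\chi_x$. Let $\lambda_x$ be the length of $\Omega_R\otimes_{R,x}\OO$, and let $\ell_i(x,y)$ be the length of $\tExt^i(L_x,L_y)$. For $x\neq y$, let $v(x,y)$ be the minimum of $v(x(r)-y(r))$ over $r\in R$.

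\begin{lemma}\label{lem:points}
Suppose $d\le2$, and let $x\ne y$ be points.
\begin{enumerate}
\item[(a)] We have $\ell_0(x,x)=\rho$, $\ell_{\pm1}(x,x)=0$ and $\ell_2(x,x)=\lambda_x$. If $d\le1$, then $\lambda_x\le\rho$.
\item[(b)] We have $\ell_0(x,y)=0$ and $\ell_{\pm1}(x,y)=v(x,y)$. If $d=1$, then $\ell_2(x,y)=0$. If $d=2$, then $0<\ell_2(x,y)\le\rho$.
\item[(c)] Suppose $d=h^2=2$ and $R/2R\cong k[t_1,t_2]/(t_1^2,t_2^2)$. Then $R$ has four points, and $\lambda_x<\rho$. Moreover, $\lambda_x$ is the least valuation at $x$ of an element of $R\otimes_W\OO$ vanishing at the other three points.
\end{enumerate}
\end{lemma}

\begin{proof}
The complexes $C(L_x,L_y)$ and $C(L_x,L_x)$ become exact after inverting $2$.

(a) Here $\partial^0=0$. So $\tExt^0$ is cyclic and generated by the identity, and $\tExt^{-1}=0$. Duality gives $\ell_1=0$, and it gives $\ell_0=\rho$ because the identity has trace $\dim_k V$. By (D2), $\Omega_R\otimes\OO$ is the cokernel of the transpose of $\partial^1$. Hence it is isomorphic to $\tExt^2$, and it is killed by the elements of valuation $\rho$.

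(b) The values of $\ell_0$ and $\ell_1$ follow from (D1), and that of $\ell_{-1}$ by duality. The map $\partial^1$ has rank $d-1$ and no unit entries. This gives the claims on $\ell_2$, as in (a).

(c) By (D3) and (D2), $R$ is a complete intersection, free of rank $4$ over $W$, and $R[1/2]$ is reduced. The description of $\lambda_x$ is Tate's formula for the congruence ideal of a complete intersection; see \cite{lenstra}. Over $R_\OO=R\otimes_W\OO$, consider $C(L_x\otimes_\OO R_\OO,U\otimes_W\OO)$ and let $c=\partial^{-1}\in R_\OO$. By (D1), $c$ annihilates the kernel of $x$. By (a), $v(x(c))=\rho$. Thus $\lambda_x\le\rho$.

If equality holds, then $c$ generates the annihilator of $\ker x$, which is a pure $\OO$-submodule. So its reduction spans the socle of $R/2R$, and the complex has no cohomology in degree $0$ modulo $\pi$. This says that $\sHom(V,U/2U)=0$. As $U/2U$ is filtered by copies of $V$, it is projective. Then $U\otimes_R-$ commutes with syzygies, and Lemma \ref{lem:functor} embeds $\Ext^2_{R/2R}(k,k)\cong k^3$ in $H^2$, a contradiction.
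\end{proof}

\section{Tame blocks}\label{s:tame}

The following assumptions hold until the end of the proof of Theorem \ref{thm:main}.

\begin{hypo}\label{hyp}
The block $B$ is non-local, its defect group $D$ is semidihedral or generalized quaternion of order $2^n$, and $V$ belongs to $B$.
\end{hypo}

Put $m=2^{n-2}$. Let $\sigma\in D$ have order $2m$, and let $z=\sigma^m$. The elements outside $\langle\sigma\rangle$ form two conjugacy classes, represented by $s_1$ and $s_2$. Here $s_1$ has order $4$, and $s_2$ has order $2$ if $D$ is semidihedral and order $4$ otherwise. We call $s_r$ \emph{fused} if it is conjugate to an element of $\langle\sigma\rangle$ in the fusion system $\FF$ of $B$. The number of simple $B$-modules exceeds the number of fused $s_r$ by one \cite{olsson}, so at least one $s_r$ is fused. For generalized quaternion $D$ we may assume that $s_1$ is fused.

\subsection{Cohomology classes}
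Let $\iota$ be a source idempotent and $A=\iota WG\iota$ the source algebra; see \cite{thevenaz}. As a $WD$-bimodule, $A$ is a sum of bimodules defined by morphisms in $\FF$, and $A$ is a direct summand of $A\otimes_{WD}A$. Hence restriction identifies $\tExt^*(M,M')$ with the stable elements of $\tExt_D^*(\iota M,\iota M')$. The $\FF$-stable classes in $\HH^*(D,W)$ or $\HH^*(D,k)$ therefore act naturally and centrally on $\tExt^*(M,M')$, compatibly with restriction; compare \cite[Sect.~5]{linckel}.

Let $\Theta$ be a faithful complex representation of $D$ of degree $2$. If $D$ is generalized quaternion, its character is $\FF$-stable. We let $u\in\HH^4(D,W)$ be its second Chern class, which is invertible in Tate cohomology, and we put $w=0$.

Suppose $D$ is semidihedral. Let $E=\langle z,s_2\rangle$, and write $\HH^*(E,\mathbb F_2)=\mathbb F_2[X,Y]$, where $N_D(E)$ interchanges $X$ and $Y$. Put
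$$a_2=X^2+XY+Y^2,\qquad a_3=XY(X+Y).$$
The character of $\Theta\oplus(\det\Theta)^{-1}$ is $-1$ on involutions and $1$ on elements of order $4$, so it is $\FF$-stable. Its second and third Chern classes $u$ and $u'$ restrict to $a_2^2$ and $a_3^2$ on $E$. Let $w\in\HH^9(D,W)$ be the transfer from $E$ of the integral class lifting $a_3X^4Y^2$. By the Mackey formula, $w$ restricts to $a_3^3$. Since $\HH^9(Q_8,W)=0$, Alperin's fusion theorem shows that $w$ is $\FF$-stable. Every elementary abelian subgroup of $D$ is conjugate into $E$. So $u$ has no common zero with $u'$, or with $w$, on the projective cohomology variety of $D$.

In both cases $\HH^*(D,W)$ is finite over $W[u,w]$. For a $kG$-module or $\OO G$-lattice $M$ in the block, let $M_u$ be the cone of $u:\Omega^4M\to M$. Put $N^i(M,M')=\tExt^{i-3}(M_u,M')$. We obtain an exact sequence
\begin{equation}\label{eq:les}
\tExt^{i-4}\xrightarrow{u}\tExt^i\to N^i\to\tExt^{i-3}\xrightarrow{u}\tExt^{i+1}.
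\end{equation}
For semidihedral $D$, the classes $u'$ and $w$, of degrees $6$ and $9$, act invertibly on $M_u$. Thus $N^i\cong N^{i+3}$ in all cases.

\subsection{Localization}
In this subsection $D$ is semidihedral. The form $a_2$ has two zeros $\pp,\bar\pp$ on the projective line. They are fixed by the even elements of $\mathrm{Aut}(E)\cong S_3$ and interchanged by the odd ones. Let $\tilde E=E\rtimes\Z/3\cong A_4$ if $s_2$ is fused, and $\tilde E=E$ otherwise. Let $\TT$ be the stable category of $B$-modules $M$ such that $\iota M$ is supported on the zero set of $u$. Let $\TT'$ be the stable category of $k\tilde E$-modules supported at $\pp$. A subscript $\pp$ denotes the sum of the indecomposable summands lying in $\TT'$.

\begin{lemma}\label{lem:local}
There is an idempotent $\iota'\in A^E$ with $W\tilde E\subseteq\iota'A\iota'$ such that $M\mapsto(\iota'M)_\pp$ is an equivalence $\TT\to\TT'$. For $M\in\TT$ and any $B$-module $M'$, restriction induces an isomorphism
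$$\tExt^*(M,M')\cong\tExt_{\tilde E}^*((\iota'M)_\pp,\iota'M'),$$
and similarly with $M$ in the second argument. An indecomposable $B$-module $M$ with $(\iota'M)_\pp\ne0$ lies in $\TT$.
\end{lemma}

\begin{proof}
The subgroup $E$ is $\FF$-centric, so it has a unique local point on $A$. Choose $\iota'$ in it. By Puig's description of source algebras \cite{thevenaz}, the $WE$-bimodule $\iota'A\iota'$ is the sum of one twisted copy of $WE$ for each element of $\mathrm{Aut}_\FF(E)$ and of bimodules induced from proper subgroups. The twisted copies are generated by units. If $s_2$ is fused, a unit inducing a $3$-cycle can be chosen to have order $3$. This embeds $W\tilde E$ as a bimodule summand.

The functor $\Ind=A\iota'\otimes_{W\tilde E}-$ is left and right adjoint to $M\mapsto\iota'M$. A module $Y\in\TT'$ is projective over the proper subgroups of $E$. Hence $\Ind\,Y\in\TT$, and $\iota'\Ind\,Y$ is stably the sum of $Y$ and a module supported at $\bar\pp$. So $\Ind$ is fully faithful on $\TT'$.

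Let $M\in\TT$. Since $w$ is a transfer from $E$ and is invertible on $\iota M$, the module $\iota M$ is relatively $E$-projective. Conjugating by $N_D(E)$ to move $\bar\pp$ to $\pp$, we see that $M$ is stably a summand of $A\otimes_{WE}Y$ with $Y$ supported at $\pp$. The non-local idempotents of $A^E$ contribute only projective summands to this module. So $M$ is a summand of an object of $\Ind\,\TT'$, and hence is such an object. The isomorphisms now follow by adjunction.

Finally, let $Y\in\TT'$ be a summand of $\iota'M$. Its inclusion and projection give maps $\Ind\,Y\to M\to\Ind\,Y$ whose composite induces the identity on $Y$. So $\Ind\,Y$ is a summand of $M$.
\end{proof}

Let $\DD$ be the homogeneous localization of $\HH^*(\tilde E,k)$ at $\pp$. It is a graded discrete valuation ring with uniformizer $a_2$ and graded residue field $k[c^{\pm1}]$. The degree of $c$ is $3$ if $s_2$ is fused and $1$ otherwise. For a $B$-module $M$, let $M_\DD$ be the localization of $\HH^*(\tilde E,\iota'M)$.

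We recall the classification of indecomposable modules for $E$ and $A_4$. A non-periodic summand of $\iota'M$ is a syzygy of a one-dimensional module, and it contributes a shift of $\DD$ to $M_\DD$. A summand in $\TT'$ has dimension $2l$ for some $l$, and it contributes a shift of $\DD/(a_2^l)$. The other summands have even dimension and contribute nothing. By Lemma \ref{lem:local}, $V$ is therefore of one of three types.
\begin{enumerate}
\item[(P)] The class $u$ is invertible on $V$. We put $e=0$.
\item[(T)] The module $V$ lies in $\TT$.
\item[(N)] The module $V_\DD$ is free of rank $e\ge1$. The localized Ext algebra of $\iota'V$ is $\End_\DD(V_\DD)$, and $N^*(V,V)\cong\End_\DD(V_\DD)/(a_2^2)$. The map $H^*\to N^*(V,V)$ is a ring homomorphism.
\end{enumerate}
If $D$ is generalized quaternion, every $V$ is of type (P).

\subsection{Generators and relations}

\begin{lemma}\label{lem:tame}
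\begin{enumerate}
\item[(a)] We have $d\le2$, and $k[t_1,t_2]/(t_1^2,t_1t_2^2,t_2^3)$ is not a quotient of $R$.
\item[(b)] Let $X,X'$ be $B$-modules with stable endomorphism ring $k$ which are either equal or have no stable maps between them in either direction. If $\dim_k\Ext^1(X,X')\ge2$, then some extension $M$ of $X$ by $X'$ is stably indecomposable and satisfies $\Omega^2M\cong M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The block $B$ is tame \cite{bd}, whereas $k[t_1,t_2,t_3]/(t_1,t_2,t_3)^2$ and the algebra in (a) are wild \cite{drozd}. By Lemma \ref{lem:functor}, a wild quotient of $R/2R$ would give a two-parameter family of distinct, stably indecomposable $B$-modules. This proves (a). In (b), Lemma \ref{lem:functor} gives infinitely many distinct, stably indecomposable extensions. For a tame algebra, almost all indecomposable modules of a given dimension are fixed by the Auslander--Reiten translation \cite[Thm.~D]{cb}, which here is $\Omega^2$.
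\end{proof}

Put $\bar\nu_i=\dim_kN^i(V,V)$. When $d=1$, we write $R=W[[t]]/I$ and $\mm=(2,t)$.

\begin{prop}\label{prop:shape}
\begin{enumerate}
\item[(a)] If $d=0$, then $R\cong W$, unless $V$ is of type $(T)$, in which case $R\cong k$.
\item[(b)] If $d=1$, then either $I$ is principal, or $V$ is of type $(N)$ with $e=2$ and $I=f\mm$ for some $f$.
\item[(c)] If $d=2$, then $h^2=2$ and $R/2R\cong k[t_1,t_2]/(t_1^2,t_2^2)$. Either $V$ is of type $(P)$, or it is of type $(N)$ with $e=1$ and $s_2$ not fused.
\item[(d)] If $V$ is of type $(N)$, then $\bar\nu_0-\bar\nu_1+\bar\nu_2>0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Type $(P)$.} Here $h^2=h^{-2}=d$.

\emph{Type $(T)$.} The module $Y=(\iota'V)_\pp$ is locally a cone of $a_2^l$. So $\tExt^*(Y,Y)$ has a basis over $k[c^{\pm1}]$ in degrees $0,2,\dots,2l-2$ and $-1,-3,\dots,1-2l$. Now $h^0=1$ forces $\deg c=3$ and $l=1$, and then $d=0$. The group $E$ acts faithfully on the two-dimensional module $Y$. In a lift over $W/4W$, all three involutions would have determinant $-1$, which is impossible. Since obstructions are additive, $V$ does not lift over $W/4W$ either. Thus $R\cong k$.

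\emph{Type $(N)$.} The maps $u:H^{-3}\to H^1$ and $u:H^{-2}\to H^2$ are dual, so they have the same rank $d'$. The identity is not divisible by $u$, so by duality $uH^{-1}=0$. Then \eqref{eq:les} gives
$$\bar\nu_1=2(d-d'),\qquad\bar\nu_2=h^2-d'+1.$$
If $s_2$ is not fused, then $\bar\nu_i=2e^2$ for all $i$. Hence $e=1$ and $h^2=d$.

Suppose $s_2$ is fused. Let $e_0,e_1,e_2$ count the basis elements of $V_\DD$ in each degree modulo $3$, and put $e'=e_0e_1+e_1e_2+e_2e_0$. Then
$$\bar\nu_1=2e',\qquad\bar\nu_0=\bar\nu_2=e_0^2+e_1^2+e_2^2+e'.$$
Assume $d=2$. By Lemma \ref{lem:tame}(b), some $\theta\in H^1$ defines a stably indecomposable self-extension $M$ with $\Omega^2M\cong M$. No indecomposable object of $\TT$ has this property, because $\deg c=3$. As $M$ is periodic, it follows that $M_\DD=0$. So $\theta$ is an automorphism of $V_\DD$ of degree $1$. This gives $e_0=e_1=e_2$ and $\bar\nu_1\ge6$, a contradiction. Therefore $e'\le d\le1$.

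Suppose $e'=0$. Take an indecomposable $T\in\TT$ with $l=1$, so that $\sEnd(T)\cong k$. Then $\tExt^*(T,V)$ is concentrated in one degree modulo $3$, where it has dimension $e$. Replacing $T$ by a syzygy, we may take this degree to be $1$. By duality there are then no stable maps between $T$ and $V$. Extensions of $T$ by $V$ are not periodic, so Lemma \ref{lem:tame}(b) gives $e=1$. Hence $h^2=d$ again. If instead $e'=1$, then $e=2$, $d=1$, $d'=0$ and $h^2=2$.

This proves (a) and (d). By (D3), it also proves (b) except in the last case.

\emph{The case $e=2$.} Here $H^1$ and $H^2$ embed in $N^1$ and $N^2$. In terms of matrix units, and omitting powers of $c$, we have bases
$$N^1:\ e_{12},\ a_2e_{21};\qquad N^2:\ a_2e_{11},\ a_2e_{22},\ e_{21};\qquad N^3:\ e_{11},\ e_{22},\ a_2e_{12}.$$
Let $\theta$ span $H^1$, and let $M$ be the corresponding self-extension, which is stably indecomposable. Suppose the coefficient of $e_{12}$ in $\theta$ were zero. Then the cokernel of $\theta$ on $V_\DD$, and hence $M_\DD$, would have a shift of $\DD/(a_2)$ as a proper summand. This contradicts Lemma \ref{lem:local}. So the coefficient is not zero, and $[\theta,-]:N^2\to N^3$ has rank $2$.

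Next, a lift of $V$ over $W/4W$, if there is one, defines a Bockstein derivation on $H^*$ and on $\End_\DD(V_\DD)$. It sends $a_2$ to the unit $a_3$. So it too induces a map $N^2\to N^3$ of rank at least $2$. Since $h^2=2$ and $\bar\nu_2=3$, neither map vanishes on $H^2$. These are the connecting maps $H^2\to H^3$ of lifts over $k[t]/(t^2)$ and $W/4W$. Thus $\partial^2$ is non-zero over every quotient ring of $R$ of length $2$.

Write $I=(f_1,f_2)$ as in (D3), and suppose $I$ is not principal. Then $f_i=ff_i'$ with $f_1',f_2'$ coprime non-units. Put $J=(f_1',f_2')$. The cocycle condition shows that each row of $\partial^2$ lifts to a pair $(A_1,A_2)$ with $A_1f_1+A_2f_2\in I^2$. Changing the $A_i$ by elements of $I$, we may assume this sum is zero. Then $A_1,A_2\in J$ by unique factorization. So $\partial^2$ vanishes modulo $J$, and hence $J=\mm$. This proves (b).

\emph{The case $d=2$.} It remains to find $R/2R$. We claim that a basis $\theta_1,\theta_2$ of $H^1$ commutes. In type (P), symmetry of the pairing and centrality of $u$ give $\langle(\theta_1\theta_2-\theta_2\theta_1)u^{-1}\theta_i\rangle=0$, and the $u^{-1}\theta_i$ span the dual of $H^2$. In type (N), the homomorphism $D\to\mathbb F_2$ with kernel $\langle\sigma^2,s_1\rangle$ is $\FF$-stable and is a unit in $\DD$. It therefore gives a non-zero central element of $H^1$. This proves the claim.

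The quadratic parts of the two relations of $R/2R$ are the coordinates of $(t_1\theta_1+t_2\theta_2)^2=t_1^2\theta_1^2+t_2^2\theta_2^2$. So they are squares of linear forms. By Lemma \ref{lem:tame}(a) they are linearly independent, and (c) follows.
\end{proof}

\section{Ordinary characters belonging to tame blocks}\label{s:char}

For $i\in\Z/2m$, put $i^*=-i$ if $D$ is generalized quaternion and $i^*=(m-1)i$ if $D$ is semidihedral. The fixed points of $*$ are $0$ and $m$. Let $\zeta$ be a primitive $2m$-th root of unity. For $i\ne0,m$, put $\omega_i=\zeta^i+\zeta^{i^*}$. The polynomial of \cite{brauerpaper} is
\begin{equation}\label{eq:qn}
q_n(t)=\prod_{\{i,i^*\},\ i\ne0,m}(t-\omega_i).
\end{equation}
Its roots are closed under negation, and $\omega_{m/2}=0$. Each non-zero $\omega_i$ is a uniformizer of $K(\omega_i)$ with $v(\omega_i)<1$. For different pairs $\{i,i^*\}$ and $\{j,j^*\}$, one checks that
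\begin{equation}\label{eq:diff}
v(\omega_i-\omega_j)=v(\zeta^i-\zeta^j)+v(\zeta^i-\zeta^{j^*}).
\end{equation}

We now state the results of Olsson \cite{olsson} that we need, together with the decomposition matrices listed in \cite[Appendix]{brauerpaper}. After suitable signs are attached, the irreducible characters of $B$ are the following: four characters $\psi_\varepsilon$ of height $0$, indexed by $\varepsilon\in\{\pm1\}^2$; a character $\chi_i$ for each pair $\{i,i^*\}$ with $i\ne0,m$; and a character $\xi_r$ for each fused $s_r$ of order $4$. The Galois group of $K$ permutes the $\chi_i$ as it does the $\omega_i$, and it fixes the others.

To a generalized character $\chi$ of $B$ we attach a $*$-invariant function $\beta:\Z/2m\to\Z$ and integers $\gamma_r,\eta_r$ for $r=1,2$. They depend linearly on $\chi$ and are given by the following table, in which $\delta_i$ is the indicator function of $i$.
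$$\begin{array}{c|c|c|c}
&\beta&\gamma_r&\eta_r\\\hline
\psi_\varepsilon&\delta_0\text{ if }\varepsilon_1=\varepsilon_2,\quad\delta_m\text{ otherwise}&\varepsilon_r&\varepsilon_r\\
\chi_i&\delta_i+\delta_{i^*}&0&0\\
\xi_{r'}&0&-2\delta_{rr'}&2\delta_{rr'}
\end{array}$$
Put $b=\sum_i\beta_i$ and $\hat\beta(j)=\sum_i\beta_i\zeta^{ij}$. The labels can be chosen so that the following hold.
\begin{enumerate}
\item[(G1)] Apart from those of $1$ and $z$, the subsections of $B$ are represented by the $\sigma^j$ with $j\ne0,m$, taken modulo $*$, and by the unfused $s_r$. Each has one simple module, with Cartan invariant $2m$, respectively $4$. Up to a sign independent of $\chi$, the generalized decomposition number of $\chi$ is $\hat\beta(j)$, respectively $\gamma_r$.
\item[(G2)] The inner product over the $2$-regular elements of $G$ is
$$\langle\chi,\chi'\rangle^0=\frac{bb'}{4m}+\sum_{s_r\text{ fused}}\frac{\eta_r\eta_r'}{2|s_r|}.$$
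\end{enumerate}

Note that $\gamma_r\equiv b\bmod2$ and $\gamma_r\equiv\eta_r\bmod4$. Suppose $\chi$ vanishes on $2$-regular elements. By (G2), $b=0$, and $\eta_r=0$ for fused $s_r$. So $4$ divides $\gamma_r$ for fused $s_r$, and $\gamma_r=0$ if $s_r$ is a fused involution. The table shows that $\beta_0-(\gamma_1+\gamma_2)/2$ has the same parity as the sum of the coefficients of the $\xi_r$. For such $\chi$ we obtain
\begin{equation}\label{eq:parity}
\beta_0\equiv\sum_{s_r\text{ fused}}\gamma_r/4+\sum_{s_r\text{ unfused}}\gamma_r/2\pmod2.
\end{equation}

Now let $\chi$ restrict to the Brauer character of $V$. If $2^l\langle\chi,\chi'\rangle^0\in\Z$ for all $\chi'$, then $2^l$ times this Brauer character is a virtual projective character, and so $\rho\le l$. Hence (G2) gives
\begin{equation}\label{eq:rho}
\begin{aligned}
&\rho\le n;\qquad\rho\le n-1\text{ if }2\mid b;\qquad\rho\le n-2\text{ if }4\mid b\text{ and }n\ge4;\\
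&\rho\le2\text{ if }m\mid b;\qquad\rho\le1\text{ if }m\mid b\text{ and }4\mid(2b/m+\textstyle\sum'\gamma_r),
\end{aligned}
\end{equation}
where $\sum'$ runs over the fused $s_r$ of order $4$.

If $D$ is semidihedral and $V$ is not of type (T), then
\begin{equation}\label{eq:be}
b\equiv e\pmod2.
\end{equation}
Indeed, $A$ has a simple module of odd dimension, and by Puig's formula $\chi(\sigma\iota)$ is a fixed integer multiple of $\hat\beta(1)$; see \cite[\S\S43--44]{thevenaz}. As $\chi(\iota)\equiv\chi(\sigma\iota)$ and $b\equiv\hat\beta(1)$ modulo $\pi$, that integer is odd and $\chi(\iota)\equiv b\bmod2$. Non-local idempotents of $A^E$ have even rank on every lattice. So in the same way $\chi(\iota)\equiv\chi(\iota')\equiv e\bmod2$.

\subsection{A quadratic form}
Let $g_2$ denote the $2$-part of $g\in G$. Define
$$Q(\chi,\chi')=\frac2{|G|}\sum_{g_2\ne1}(1+\log|g_2|)\,\overline{\chi(g)}\,\chi'(g),\qquad Q(\chi)=Q(\chi,\chi).$$
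If $\mu$ is a linear character of a cyclic $2$-group $C=\langle g_0\rangle$, then summing over the elements of each order gives
\begin{equation}\label{eq:cyclic}
\frac1{|C|}\sum_{g\ne1}(1+\log|g|)\mu(g)=\begin{cases}\log|C|&\text{if }\mu=1,\\-v(1-\mu(g_0))&\text{otherwise.}\end{cases}
\end{equation}
Subtracting (G1) and (G2) from the full inner product, we find that the subsection of $z$ contributes $\hat\beta(m)\hat\beta'(m)/4m+\sum'\gamma_r\gamma_r'/8$ to it. Hence
\begin{equation}\label{eq:Q}
Q(\chi,\chi')=\EE(\beta,\beta')+\kappa_1\gamma_1\gamma_1'+\kappa_2\gamma_2\gamma_2',
\end{equation}
where
$$\begin{array}{c|cc}
\kappa_r&s_r\text{ fused}&s_r\text{ unfused}\\\hline
|s_r|=4&1/2&3/2\\
|s_r|=2&0&1
\end{array}$$
and, by \eqref{eq:cyclic} and $\sum_{i\ne0}v(1-\zeta^i)=n-1$,
\begin{align*}
\EE(\beta,\beta')&=\frac1{2m}\sum_{j\ne0}(1+\log|\sigma^j|)\,\overline{\hat\beta(j)}\,\hat\beta'(j)\\
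&=\sum_{\{i,j\}}v(\zeta^i-\zeta^j)(\beta_i-\beta_j)(\beta'_i-\beta'_j).
\end{align*}
We write $\beta\sim\beta'$ if $\beta-\beta'$ is constant.

For a set $S$ of size $s$ with $1\le s\le m$, put $\cut(S)=\EE(1_S)$. As for the edge isoperimetric inequality on the cube, we have
\begin{equation}\label{eq:cut}
\cut(S)\ge s(n-1-\log s).
\end{equation}
To see this, we must bound by $s\log s$ the sum of $v(\zeta^i-\zeta^j)$ over ordered pairs of distinct elements of $S$. Split $S$ by parity into parts of sizes $s'\ge s''$. Pairs of different parity contribute $2s's''/m\le2s''$. Since $s'\log s'+s''\log s''+2s''\le s\log s$, the bound follows by induction on $n$.

The right side of \eqref{eq:cut} is strictly concave in $s$. So $\cut(S)$ is at least $n-1$, at least $2n-4$ if $s\ge2$, and at least $4n-12$ if $s\ge4$, strictly so if $4<s<m$. Complementary sets have the same cut. Finally, $\EE(\beta)$ is at least the sum of the cuts of the proper non-empty sets $\{\beta\ge l\}$. If there are two or more of these, it exceeds that sum by at least $2/m$.

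\begin{lemma}\label{lem:even}
Suppose $\chi$ restricts to the Brauer character of $V$, $b$ is even, and $Q(\chi)\le2\rho$. Then $\chi$ has one of the following forms:
\begin{enumerate}
\item[(A)] $\beta\sim0$;
\item[(B)] $n\ge4$ and $\beta\sim\pm1_S$, where $S=\{0,m\}$ or $S=\{\pm m/2\}$;
\item[(C)] $n\le4$ and $\beta\sim\pm1_S$, where $S$ is the set of even residues;
\item[(D)] $n\ge4$ and $\beta\sim\pm(\delta_i+\delta_{i^*})$, where $\omega_i\ne0$.
\end{enumerate}
All $\gamma_r$ with $\kappa_r>0$ vanish, except that in $(A)$ and $(B)$ one $\gamma_r$ with $\kappa_r=1/2$ may be $\pm2$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $\EE(\beta)\le2n-2$. So either $\beta\sim0$, or $\beta\sim\pm1_S$ with $s=|S|$ even and at most $m$. If $s=2$, we get (B) or (D), or (C) when $n=3$. If $s\equiv2\bmod4$ and $s\ge6$, then $n\ge5$ and $\cut(S)>4n-12\ge2n-2$, which is impossible. If $4\mid s$, then $4n-12\le\cut(S)\le2n-4$ by \eqref{eq:rho}. So $n=4$, $s=4$ and $\cut(S)=4$. The proof of \eqref{eq:cut} then shows that $S$ is a parity class, which gives (C).

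A non-zero $\gamma_r$ contributes at least $4\kappa_r$ to $Q(\chi)$. In (B) we have $\EE(\beta)=2n-4$, and in (D) we have $\EE(\beta)>2n-4$. This gives the last claim in these cases. In (A) and (C), $m$ divides $b$, so $Q(\chi)\le4$. Each possibility not listed has $Q(\chi)=4$ and, by \eqref{eq:rho}, $\rho\le1$.
\end{proof}

Suppose now that $b$ is odd. For $1\le l\le n-1$, let $F_l$ be the mean of $\hat\beta(j)$ over those $j$ with $|\sigma^j|=2^l$. It is the sum of the $\beta_i$ with $2^l\mid i$ minus the sum of those with $i\equiv2^{l-1}\bmod2^l$. By $*$-invariance it is an odd integer. The weights $(1+l)2^{l-1}/2m$ of these levels in $\EE$ add up to $n-1$, and the top weight is $n/2$.

\begin{lemma}\label{lem:odd}
Let $\chi,\chi'$ have odd $b,b'$.
\begin{enumerate}
\item[(a)] If $F_l\equiv F_l'$ and $\gamma_r\equiv\gamma_r'$ modulo $4$ for all $l$ and $r$, then $Q(\chi+\chi')\ge4n-2$.
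\item[(b)] Suppose $\kappa_1+\kappa_2\ge1$. Then $Q(\chi)\ge n$. If $Q(\chi)<2n$, then $\beta\sim\pm1_S$, where $|S|<m$ and $S$ is one of $\{0\}$, $\{m\}$, $\{0,\pm m/2\}$, $\{m,\pm m/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), all $F_l+F_l'$ and $\gamma_r+\gamma_r'$ have absolute value at least $2$. So $Q(\chi+\chi')\ge4(n-1+\kappa_1+\kappa_2)\ge4n-2$.

In (b), let $M=\sum_{0\le i<m}(\beta_i-\beta_{i+m})^2$ be the mean of $|\hat\beta(j)|^2$ over odd $j$. The same estimate gives $Q(\chi)\ge(M+1)n/2\ge n$. Suppose $Q(\chi)<2n$, so that $M<3$ and $\EE(\beta)<2n-1$. In $M$, the term $i=0$ is odd, the term $i=m/2$ vanishes, and the others are paired by $*$. Hence $\beta_i=\beta_{i+m}$ for $i\ne0,m$.

Three proper sets $\{\beta\ge l\}$ would give $\EE(\beta)\ge3n-3\ge 2n$. If there were two, one would have even size, and $\EE(\beta)\ge3n-5+2/m\ge2n-1$. So $\beta\sim\pm1_S$ with $|S|$ odd and less than $m$. The set $S'=S\setminus\{0,m\}$ is invariant under translation by $m$, which gives
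$$\cut(S)=1+\tfrac12\big(\cut(S')+\cut(S'\cup\{0,m\})\big).$$
If $|S|\ge5$, then $n\ge5$ and $\cut(S)\ge4n-11\ge2n-1$, which is impossible. If $|S|=3$, then $S'=\{i,i+m\}=\{i,i^*\}$, so $S'=\{\pm m/2\}$.
\end{proof}

\section{Generalized decomposition numbers and Herbrand quotients}\label{s:herbrand}

\begin{prop}\label{prop:herbrand}
Let $L,L'$ be $\OO G$-lattices in the block, with characters $\chi,\chi'$. If $\ell_i$ is the length of $\tExt^i(L,L')$, then
$$Q(\chi,\chi')=\lim_{Z\to-1}\,(1-Z^4)\sum_{i\ge1}\ell_iZ^i.$$
\end{prop}

\begin{proof}
Fix $L'$. For any finitely generated $\OO G$-module $M$ in the block, $\bigoplus_{i\ge1}\Ext^i(M,L')$ is finitely generated over $\OO[u,w]$. Its Poincar\'e series, and that of any graded submodule, is rational with denominator $(1-Z^4)(1-Z^9)$. So it has at most a simple pole at $-1$, and the limit is defined for $M$.

For a short exact sequence of modules, the alternating sum of the three series is, up to a polynomial and a sign, $1+Z$ times the series of the image of the connecting map. Hence the limit is additive in $M$. It therefore vanishes on reductions of lattices modulo $\pi$. Since the decomposition map is surjective, it vanishes on all modules of finite length, and so it depends only on the character of $M$.

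Characters in different blocks are orthogonal on each $2$-section, and hence for $Q$. By Artin's induction theorem, it now suffices to treat the block component of $\Ind_C^G\mu$, where $\mu$ is a linear character of a cyclic subgroup $C$. The limit is then twice the difference of the lengths of $\hat\HH^0$ and $\hat\HH^1$ of the $C$-lattice $\mu^{-1}\otimes L'$. This classical Herbrand quotient is additive. On a linear character it is zero if the $2'$-part is non-trivial, and otherwise it is the right side of \eqref{eq:cyclic}. Frobenius reciprocity completes the proof.
\end{proof}

\begin{prop}\label{prop:gram}
Let $x\ne y$ be points, and put $\ell=(\ell_2(x,y)+\ell_2(y,x))/2$. If $V$ is of type $(P)$, then
$$Q(\chi_x)=\rho+\lambda_x,\qquad Q(\chi_x,\chi_y)=\ell-2v(x,y).$$
If $V$ is of type $(N)$, then
$$Q(\chi_x)<\rho+\lambda_x,\qquad Q(\chi_x,\chi_y)<\ell-v(x,y).$$
\end{prop}

\begin{proof}
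Let $L,L'$ be lifts of $V$ over $\OO$. Let $\nu_i$ be the length of $N^i(L,L')$, and let $\mu_i$ be the length of the kernel of $u$ on $\tExt^i(L,L')$. By \eqref{eq:les}, $\ell_i-\ell_{i-4}=\nu_i-\mu_{i-3}-\mu_{i-4}$. Hence
$$(1-Z^4)\sum_{i\ge-1}\ell_iZ^i=\sum_{i=-1}^2\ell_iZ^i+\sum_{i\ge3}\nu_iZ^i-\mu_{-1}Z^3-(1+Z)\sum_{i\ge0}\mu_iZ^{i+3}.$$
The kernel of $u$ in non-negative degrees is finitely generated over $\OO[w]$, so the last series has no pole at $-1$. Since $\nu_i$ has period $3$, Proposition \ref{prop:herbrand} gives
$$Q(\chi,\chi')=\ell_0+\ell_2-\ell_{-1}-\ell_1+\mu_{-1}-\tfrac12(\nu_0-\nu_1+\nu_2).$$
In type (P), all $\mu_i$ and $\nu_i$ vanish, and we apply Lemma \ref{lem:points}.

In type (N), Tate duality gives $\nu_i(L,L')=\nu_{3-i}(L',L)$. The form $Q$ is symmetric, so we may average over the two orders of $L,L'$. The terms $\nu_1$ and $\nu_2$ then cancel. If $N^i(L,L')$ has $c_i$ cyclic summands, then $c_i+c_{i+1}=\bar\nu_i$. So $2c_0=\bar\nu_0-\bar\nu_1+\bar\nu_2$, and $\nu_0>0$ by Proposition \ref{prop:shape}(d). As $\mu_{-1}\le\ell_{-1}$, the inequalities follow from Lemma \ref{lem:points}.
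\end{proof}

\section{Universal deformation rings}\label{s:udr}

A module of type (T) has no points. For the other types, Lemma \ref{lem:points} and Propositions \ref{prop:shape} and \ref{prop:gram} show that every point satisfies
\begin{equation}\label{eq:short}
Q(\chi_x)\le2\rho,\quad\text{with strict inequality if $d=2$ or $V$ is of type (N).}
\end{equation}
We also have $Q(\chi_x,\chi_y)<Q(\chi_x)$ for $x\ne y$. For $d=1$, the left side is negative. For $d=2$, it is less than $\rho$, while $Q(\chi_x)\ge\rho$; in type (N) this last bound comes from \eqref{eq:be} and Lemma \ref{lem:odd}(b). By \eqref{eq:Q}, different points therefore have different data $(\beta,\gamma_1,\gamma_2)$. All points have the same $b$.

Generalized decomposition numbers are $W$-linear combinations of character values, with coefficients independent of the character \cite[Sect.~3]{brauerpaper}. Applying these combinations to the character of $U$, we obtain elements of $R$ whose values at the points are $\hat\beta(j)$ for $j\neq0,m$, and $\gamma_r$ for unfused $s_r$. We call these elements \emph{traces}, and we write $\tau$ for the one with values $\hat\beta(1)$.

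\begin{lemma}\label{lem:pair}
Suppose $b$ is even, and $x\ne y$ are points whose characters are not of form $(D)$. Then both are of form $(B)$, with different sets $S$, and $\gamma_r(\chi_x)=-\gamma_r(\chi_y)=\pm2$ for some $r$ with $\kappa_r=1/2$.
\end{lemma}

\begin{proof}
The forms (A), (B), (C), and the sign in (B), are distinguished by $b$ modulo $2m$. The difference $\Delta=\chi_x-\chi_y$ vanishes on $2$-regular elements. By Lemma \ref{lem:even}, either $\gamma(\Delta)=0$, or it has one non-zero entry $\pm4$, belonging to a fused $s_r$.

The function $\beta(\Delta)$ has sum zero. So it is $0$, or $\pm(1_{\{0,m\}}-1_{\{\pm m/2\}})$ in form (B), or $i\mapsto\pm(-1)^i$ in form (C). Thus $\beta_0(\Delta)$ is odd exactly when $\beta(\Delta)\ne0$. By \eqref{eq:parity}, it is odd exactly when $\gamma(\Delta)\ne0$. As $\beta(\Delta)$ and $\gamma(\Delta)$ are not both zero, neither is zero. This is only possible in form (B).
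\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We proceed in several steps.

\medskip
\textit{Claim $1$.} We have $d\ne2$.

\medskip
\textit{Proof of Claim $1$.} Suppose $d=2$. By Proposition \ref{prop:shape}(c), Lemma \ref{lem:points}(c) applies, and there are four points.

Let $b$ be even. Then $V$ is of type (P), by \eqref{eq:be}. If $\chi_x$ is of form (D), choose a Galois conjugate $y$ of $x$ which replaces $\omega_i$ by some $\omega_j\ne\omega_i$. By \eqref{eq:Q} and \eqref{eq:diff},
$$Q(\chi_x,\chi_y)=-2v(\omega_i-\omega_j)\le-2v(x,y).$$
This contradicts Proposition \ref{prop:gram}, since $\ell>0$. So no point is of form (D), and Lemma \ref{lem:pair} allows at most two points, a contradiction.

Let $b$ be odd. Then either $D$ is generalized quaternion, or $V$ is of type (N) with $(\kappa_1,\kappa_2)=(1/2,1)$. By \eqref{eq:short}, Lemma \ref{lem:odd}(b) applies to all points. Their data are Galois invariant, so they take values in $W$. Since $b$ is fixed, there are two possibilities for $\beta$, and $\tau$ takes the values $1$ and $-1$ on them.

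Put $q(\gamma,\gamma')=\kappa_1\gamma_1\gamma_1'+\kappa_2\gamma_2\gamma_2'$, a positive definite form on the plane. Let $x\ne y$ have the same $\beta$, with vectors $\gamma,\gamma'$, and put $v_0=v(x,y)\ge1$. Since $\EE(\beta)\ge n-1$ and $\ell\le n$, Proposition \ref{prop:gram} gives
$$q(\gamma,\gamma')\le1-2v_0\ \text{ in type (P)},\qquad q(\gamma,\gamma')<1-v_0\ \text{ in type (N)}.$$
A plane contains no four vectors with pairwise negative inner products. So both values of $\tau$ occur. If one of them occurred only at $x$, then $\tau\pm1$ would give $\lambda_x\le1$ by Lemma \ref{lem:points}(c). This is impossible, because $\Omega_R\otimes_{R,x}W$ needs two generators. So each value occurs twice.

Take $x,y$ as above. Multiplying $\tau\pm1$ by an element that vanishes at $y$ and has valuation $v_0$ at $x$, we get $\lambda_x\le1+v_0$. Hence $q(\gamma)\le2+v_0$, and likewise $q(\gamma')\le2+v_0$. Therefore $q(\gamma+\gamma')\le6-2v_0$ in type (P), and $q(\gamma+\gamma')<6$ in type (N).

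If $v_0\ge2$, then $\gamma\equiv\gamma'\bmod4$, since the unfused coordinates are values of traces. Then $q(\gamma+\gamma')\ge4(\kappa_1+\kappa_2)$, contradicting these bounds. So $v_0=1$ and $q(\gamma),q(\gamma')\le3$, which forces all coordinates to be $\pm1$. The fused coordinates of $\gamma$ and $\gamma'$ are congruent modulo $4$, and so equal. By \eqref{eq:parity}, so is the unfused one, if there is one. Thus $\gamma=\gamma'$, a contradiction. This proves Claim 1.

\medskip
The case $d=0$ is Proposition \ref{prop:shape}(a), so assume $d=1$. Then $I=(f)$ or $I=f\mm$. By (D2) and Weierstrass preparation, we may take $f=2^ag$, where $0\le a\le n$ and $g$ is a distinguished polynomial without repeated roots. We identify the points with the roots of $g$. Then
\begin{equation}\label{eq:lambda}
\lambda_x=\begin{cases}v(f'(x))&\text{if }I=(f),\\v(f'(x))+\min(v(x),1)&\text{if }I=f\mm.\end{cases}
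\end{equation}
If $a\ge1$, then $R/2R\cong k[[t]]$ is a domain. The eigenvalues of group elements on $U/2U$ are then roots of unity in $k$. So every trace $\tau'$ lies in $W+2R$, and
\begin{equation}\label{eq:const}
\tau'(x)\equiv\tau'(y)\bmod2(x-y)\qquad\text{if }a\ge1.
\end{equation}

\medskip
\textit{Claim $2$.} If $\deg g\ge2$ and $b$ is odd, then $R\cong W[\Z/2]$.

\medskip
\textit{Proof of Claim $2$.} For roots $x\ne y$ with $v(x-y)\ge1$, Proposition \ref{prop:gram} and \eqref{eq:short} give $Q(\chi_x+\chi_y)<4n-2$. So the congruences in Lemma \ref{lem:odd}(a) do not all hold.

Since characters separate points, $K(x)$ is the field of values of $\chi_x$. If $x\notin W$, this is $K(\omega_i)$ for some $\omega_i\ne0$. The automorphism $\omega_i\mapsto-\omega_i$ sends $x$ to a root $y\neq x$ with $v(x-y)>1$ and with the same $F_l$ and $\gamma_r$. This is impossible, so all roots lie in $2W$.

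Now each $\beta$ is constant on the orbits of $(\Z/2m)^\times$. Summing over these orbits shows that $\hat\beta(j)\equiv b\bmod4$ for even $j$. The fused $\gamma_r$ agree modulo $4$ at all points. So for any roots $x\ne y$, there is a trace $\tau'$, with odd integer values at all points, such that $\tau'(x)-\tau'(y)\equiv2\bmod4$. By \eqref{eq:const}, $a=0$.

If $c_1$ is the coefficient of $t$ in $\tau'$, then $\tau'(x)-\tau'(y)\equiv c_1(x-y)\bmod4$. So $c_1$ is a unit and $v(x-y)=1$. As this holds for every pair of roots, a single such $\tau'$ takes values that are pairwise incongruent modulo $4$. Hence $\deg g=2$. By \eqref{eq:be} and Proposition \ref{prop:shape}(b), $I$ is principal. Thus $R\cong W[[t]]/(t(t-2))\cong W[\Z/2]$.

\medskip
\textit{Claim $3$.} If $\deg g\ge2$ and $b$ is even, then $f=q_n$ for a suitable choice of $t$.

\medskip
\textit{Proof of Claim $3$.} Suppose no point is of form (D). By Lemma \ref{lem:pair}, there are exactly two points $x,y$, and $n\ge4$. By \eqref{eq:Q}, $Q(\chi_x)=2n-2$ and $Q(\chi_x,\chi_y)=-4$. It follows from \eqref{eq:rho}, \eqref{eq:short} and Proposition \ref{prop:gram} that $V$ is of type (P), that $\lambda_x=n-1$, and that $v(x-y)=2$. Then $a=n-3\ge1$ by \eqref{eq:lambda}. But the values of $\hat\beta(2)$ at $x$ and $y$ differ by $4$, contradicting \eqref{eq:const}.

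So some $x$ is of form (D), with $\tau(x)=\pm\omega_i\neq0$. Its data are determined by $\omega_i$, so $K(x)=K(\omega_i)$, and $\tau(x)$ is a uniformizer of valuation less than $1$. Hence $\tau\notin(2,t^2)$, and we may take $t=\tau$. Since $\tau\notin W+2R$, we have $a=0$. Every point is of form (B) or (D), so every root of $g$ is a root of $q_n$. Write $q_n=gg_1$. By \eqref{eq:diff},
$$v(q_n'(x))=n-1-2v(\zeta^i-\zeta^{i^*})=Q(\chi_x)-(n-1)\le Q(\chi_x)-\rho\le\lambda_x.$$
The last inequality is strict if $I=f\mm$, since then $V$ is of type (N). In both cases \eqref{eq:lambda} gives $v(g_1(x))<v(x)$. A non-constant distinguished polynomial has valuation at least $v(x)$ at $x$. So $g_1=1$, which proves Claim 3.

\medskip
If $\deg g\le1$, a translation of $t$ makes $f$ equal to $2^a$ or $2^at$. For $a\ge1$ this is case (ii). For $a=0$, the condition $d=1$ leaves only $I=t\mm$. Together with Claims 2 and 3, this gives the list in the theorem. If $D$ is generalized quaternion, then $V$ is of type (P), so only $W\cong W[[t]]/(t)$ and other quotients by principal ideals occur.

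Finally, the subring $W[\sigma+\sigma^{1^*}]$ of $WD$ is isomorphic to $W[t]/((t^2-4)q_n(t))$. Since $t$ divides $q_n$, every ring in (i) is a quotient of it. The rings in (ii) are not finitely generated $W$-modules, so they are not subquotients of $WD$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
A local tame block is nilpotent, and so is Morita equivalent to $WD$ over $W$; see \cite[Sect.~3]{bls}. A $kD$-module with stable endomorphism ring $k$ is endo-trivial \cite{carlson}, and its universal deformation ring is $W[\Z/2\times\Z/2]$ by \cite{bcs}. A block with dihedral defect groups is Morita equivalent to a principal block \cite{macgregor}; this uses the classification of finite simple groups. For such blocks $R(G,V)$ is a subquotient of $WD$ by \cite{klein,diloc,3sim,2sim}. Theorem \ref{thm:main} covers the remaining blocks.
\end{proof}

We end with examples of case (ii).

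\begin{prop}\label{prop:examples}
Let $G=\mathrm{SL}_2(q)$ with $q$ odd and $v(|G|)=n$, and let $B$ be the principal block.
\begin{enumerate}
\item[(a)] Let $P_0$ be the projective cover of $k$, and let $V=\mathrm{rad}\,P_0/\mathrm{soc}\,P_0$. Then $\sEnd(V)\cong k$ and $R(G,V)\cong W[[t]]/(2^n)$.
\item[(b)] If $n\ge4$, there is a $B$-module $V$ with $\sEnd(V)\cong k$ and $R(G,V)\cong W[[t]]/(2^{n-1}t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The module $V\oplus P_0$ is the middle term of the almost split sequence from $\Omega k$ to $\Omega^{-1}k$. Since $\hat\HH^{\pm2}(G,k)=0$, Lemma \ref{lem:functor} gives $\sEnd(V)\cong k$. The extension class lies in $\hat\HH^{-1}(G,k)$, and it lifts to $\hat\HH^{-1}(G,W/2^nW)\cong W/2^nW$. So $V$ lifts over $W/2^nW$.

The Brauer character of $V$ is that of $P_0$ minus twice the trivial character. Both $s_r$ are fused, and a projective character has $\gamma=0$ by \eqref{eq:Q}. So a point would have $b$ even and $\gamma_1\equiv\gamma_2\equiv2\bmod4$, contrary to Lemma \ref{lem:even}. Hence there are no points. By Theorem \ref{thm:main}, $R(G,V)\cong W[[t]]/(2^a)$ with $a\le n$, and so $a=n$.

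(b) Let $\chi$ and $\xi$ be the irreducible characters $\pm\chi_{m/2}$ and $\pm\xi_1$. They are realizable over $K$. Their degrees $d_1,d_2$ have valuations $1$ and $n-2$, and $z$ acts on them as $1$ and $-1$. The decomposition matrices in \cite{brauerpaper} show that some simple module occurs exactly once in each. Let $L$ be the $W$-free quotient of its projective $WG$-cover with character $\chi+\xi$, and put $V=L/2L$.

The ring $\End(L)$ is a local order in $W\times W$ containing $z=(1,-1)$, so it equals $W[z]$. The module $V$ has a simple top, which occurs twice as a composition factor. So $\End(V)=k[z]$ has dimension $2$. The endomorphism $\alpha=(-2d_2/d_1,2)$ of $L$ satisfies $\mathrm{tr}(\alpha)=0$ and $\mathrm{tr}(\alpha z)=-4d_2$. By Tate duality it factors through a projective module. Its reduction is $z-1$, so $\sEnd(V)\cong k$.

At the point $x$ defined by $L$, we have $\rho=n-1$ and $Q(\chi+\xi)=2n-2$. Hence $\lambda_x=n-1$. Since $b$ is even and $v(q_n'(0))=n-3$, Claim 3 gives $\deg g=1$. By \eqref{eq:lambda}, $f=2^{n-1}t$.
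\end{proof}

\end{document}
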